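\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fitt}{Fitt}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Presentations of multiple point spaces]{Presentations of multiple point spaces by Newton interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58K20}

\begin{abstract}
Let $f\colon(\CC^n,0)\to(\CC^{n+1},0)$ be a finite map-germ of corank 1, with multiple point spaces $D^k(f)$. Alt{\i}nta{\c s} and Mond showed that deleting $k$ rows and columns from a suitable symmetric presentation of $\OO_{\CC^n}$ over $\OO_{\CC^{n+1}}$ gives a resolution of $\OO_{D^{k+1}(f)}$ over $\OO_{D^k(f)}$. We deduce their theorem from Newton's interpolation formula and the transposition of a block matrix. No unfolding, conductor or induction on $k$ is involved, and the dimensions of the multiple point spaces matter only for exactness on the left.
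\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of a finite map-germ $f\colon(\CC^n,0)\to(\CC^{n+1},0)$ is recorded by its multiple point spaces $D^k(f)$, which parametrise ordered $k$-tuples of points with a common image. In corank 1 they have explicit equations, and they detect stability and finite determinacy (\cite{mond87}, \cite{marar-mond}). A second record of the multiple points is a presentation of $\OO_{\CC^n,0}$ over $\OO_{\CC^{n+1},0}$, whose matrix can be taken to be symmetric (\cite{mond-pellikaan}).

Alt{\i}nta{\c s} and Mond \cite{AM} found that this one matrix contains presentations for all the projections $D^{k+1}(f)\to D^k(f)$. The purpose of this note is to give a short proof of their theorem, in the slightly stronger form below. We write $f^{(k)}\colon D^k(f)\to(\CC^{n+1},0)$ for the map sending a $k$-tuple to its common image. For a matrix $L$, we write $L^k_k$ for what remains after removing the first $k$ rows and the first $k$ columns.

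\begin{mainthm}
Let $f\colon(\CC^n,0)\to(\CC^{n+1},0)$ be finite and of corank 1, let $y\in\OO_{\CC^n,0}$, and let
\begin{equation}\label{pres}
\OO_{\CC^{n+1},0}^{r+1}\xrightarrow{\ \Lambda\ }\OO_{\CC^{n+1},0}^{r+1}
\xrightarrow{\ [\,1\ \ y\ \cdots\ y^r\,]\ }\OO_{\CC^n,0}\to 0
\end{equation}
be exact, with $\Lambda$ symmetric. Fix $k$ with $1\le k\le r$.
\begin{enumerate}
\item[(i)] There is an exact sequence of $\OO_{D^k(f),0}$-modules
\[
\OO_{D^k(f),0}^{r-k+1}\xrightarrow{\ f^{(k)*}(\Lambda^k_k)\ }\OO_{D^k(f),0}^{r-k+1}\to\OO_{D^{k+1}(f),0}\to 0 .
\]
\item[(ii)] If, for $\ell=k$ and $\ell=k+1$, the space $D^\ell(f)$ is empty or of dimension $n-\ell+1$, then $f^{(k)*}(\Lambda^k_k)$ is injective.
\end{enumerate}
\end{mainthm}

The main theorem of \cite{AM} is the short exact sequence obtained from (i) and (ii) together. There it is also assumed that $f$ is generically one-to-one, that \eqref{pres} is a minimal resolution and that $k\le n$, and the dimension hypothesis is imposed from the start. That hypothesis must be understood to cover $D^{k+1}(f)$ as well as $D^k(f)$; see Example \ref{ex}.

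The proof in \cite{AM}, the only earlier one known to us, first treats stable germs by induction on $k$. Each step constructs a surjection onto $\OO_{D^{k+1}(f)}$ and shows it to be injective by identifying two determinants with generators of a conductor. This rests on theorems of Mond and Pellikaan and on the smoothness of the multiple point spaces of a stable germ. The general case is then reached through a stable unfolding and the principle of iteration.

We work instead with $f$ itself and a single value of $k$. Newton's formula exhibits $\OO_{D^{k+1}(f)}$ as the kernel of a surjection from $\OO_{D^k(f)}\otimes\OO_{\CC^n}$ onto a free module of rank $k$ (Lemma \ref{newton}). This removes $k$ rows from $\Lambda$, and symmetry then removes $k$ columns (Lemma \ref{block}). Apart from linear algebra, part (i) needs only Weierstrass division. Part (ii) is a dimension count in a complete intersection.

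The ingredients have precedents. For $k=1$, the kernel in Lemma \ref{newton} is that of the multiplication map $\OO_{\CC^n}\otimes\OO_{\CC^n}\to\OO_{\CC^n}$, and its identification with $\OO_{D^2(f)}$ is due to Kleiman, Lipman and Ulrich \cite[Proposition 3.2]{KLU}. Alt{\i}nta{\c s} and Mond present that kernel by splitting it off and using symmetry to discard one column \cite[Proposition 4.1]{AM}; Lemma \ref{block} extends their argument from one column to $k$. The quotient of $\OO_{\CC^n}$ by the span of $1,y,\dots,y^{k-1}$ was used to compute Fitting ideals by Gruson and Peskine \cite[1.3]{GP} and by Mond and Pellikaan \cite[5.2]{mond-pellikaan}. The description of $D^k(f)$ by interpolation comes from \cite{mond87} and \cite{marar-mond} (see also \cite[\S3]{NP}), and the treatment of multiple point spaces as residual schemes goes back to \cite{kleiman}. What we add is the observation that removing all $k$ points from the fibre at once gives the theorem directly.

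\section{Background}

From now on $f$ is finite and of corank 1, and we put $A=\OO_{\CC^{n+1},0}$ and $B=\OO_{\CC^n,0}$. We choose coordinates in which
\[
f(\xx,t)=\bigl(\xx,f_n(\xx,t),f_{n+1}(\xx,t)\bigr),\qquad \xx=(x_1,\dots,x_{n-1}).
\]
The germ $y$ in the Main Theorem need not be the coordinate $t$.

\subsection{Multiple point spaces}
For $j=n,n+1$, the divided differences of $f_j$ are the holomorphic germs determined by $f_j[t_1]=f_j(\xx,t_1)$ and
\begin{equation}\label{dd}
f_j[t_1,\dots,t_{i-1},t]=f_j[t_1,\dots,t_i]+(t-t_i)\,f_j[t_1,\dots,t_i,t]\qquad(i\ge1).
\end{equation}
As in \cite[\S2.2]{AM}, the space $D^k(f)\subset(\CC^{n-1}\times\CC^k,0)$ is defined, with its possibly non-reduced structure, by the $2(k-1)$ equations
\begin{equation}\label{eqs}
f_j[t_1,\dots,t_i]=0\qquad(j=n,n+1;\ \ 2\le i\le k).
\end{equation}
The projection $D^{k+1}(f)\to D^k(f)$ forgets $t_{k+1}$, and $f^{(k)}(\xx,t_1,\dots,t_k)=f(\xx,t_1)$.

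\subsection{Division and pull-backs}
If $R=\OO_{X,0}$ is the local ring of a complex space germ, we write $R\{t\}$ for $\OO_{X\times\CC,0}$. We use the Weierstrass division theorem in the following form.
\begin{itemize}
\item[(W)] \emph{If the image of $p\in R\{t\}$ in $\CC\{t\}$ has finite order $d$, then $p$ is not a zero-divisor, and $R\{t\}/(p)$ is free over $R$ with basis $1,t,\dots,t^{d-1}$.}
\end{itemize}
Indeed, for smooth $X$ the classical theorem \cite[Chapter I, \S1]{GLS} says that $(q,\rho)\mapsto qp+\rho$ is an $R$-linear bijection $R\{t\}\oplus R[t]_{<d}\to R\{t\}$, and this persists on reducing modulo an ideal of $R$.

We also need the standard description of the pull-back of $f$ by a map-germ $g\colon(X,0)\to(\CC^{n+1},0)$. Let $Y_1,\dots,Y_{n+1}$ be the target coordinates, and put $p_j=f_j(Y_1,\dots,Y_{n-1},t)-Y_j$, so that $B=A\{t\}/(p_n,p_{n+1})$. Then
\begin{equation}\label{pull}
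R\otimes_A B\cong R\{t\}/(g^*p_n,\,g^*p_{n+1})
\end{equation}
as $R$-algebras. To see this, note that since $f$ is finite, one of the $f_j(0,t)$, say $f_n(0,t)$, has finite order. By (W), the natural map $R\otimes_A\bigl(A\{t\}/(p_n)\bigr)\to R\{t\}/(g^*p_n)$ takes a basis to a basis. Factoring out $p_{n+1}$ gives \eqref{pull}.

\section{A presentation of $\OO_{D^{k+1}(f)}$ over $\OO_{D^k(f)}$}

Fix $k\ge1$. If $D^k(f)$ is empty then so is $D^{k+1}(f)$, and there is nothing to prove, so we assume that it is not. Put $R=\OO_{D^k(f),0}$, an $A$-algebra via $f^{(k)}$, and
\[
w=(t-t_1)\cdots(t-t_k)\in R\{t\}.
\]
By (W), $w$ is not a zero-divisor, and $E:=R\{t\}/(w)$ is free of rank $k$ over $R$.

\begin{lem}\label{newton}
There is an exact sequence of $R$-modules
\[
0\to\OO_{D^{k+1}(f),0}\xrightarrow{\ w\ }R\otimes_AB\to E\to0,
\]
in which the surjection is a ring homomorphism.
\end{lem}

\begin{proof}
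Let $K\subset R\{t\}$ be the ideal generated by $f_j[t_1,\dots,t_k,t]$ for $j=n,n+1$. Writing $t$ for $t_{k+1}$ in \eqref{eqs}, we have $\OO_{D^{k+1}(f),0}=R\{t\}/K$. The identities \eqref{dd} for $i=1,\dots,k$ combine to give Newton's formula
\[
f_j(\xx,t)=\sum_{i=1}^k f_j[t_1,\dots,t_i]\prod_{m<i}(t-t_m)\;+\;w\,f_j[t_1,\dots,t_k,t].
\]
The terms of the sum with $i\ge2$ vanish in $R\{t\}$, by \eqref{eqs}. Thus
\[
f_j(\xx,t)-f_j(\xx,t_1)=w\,f_j[t_1,\dots,t_k,t]\quad\text{in }R\{t\},
\]
and \eqref{pull}, with $g=f^{(k)}$, becomes $R\otimes_AB\cong R\{t\}/wK$. This ring maps onto $E$ with kernel $(w)/wK$. As $w$ is not a zero-divisor, multiplication by $w$ identifies $R\{t\}/K$ with that kernel.
\end{proof}

The second lemma holds over any commutative ring $R$.

\begin{lem}\label{block}
Let $M$ be an $R$-module presented by a symmetric matrix $L$ with respect to generators $m_0,\dots,m_r$, and let $1\le k\le r$. If $N\subset M$ is a submodule such that $M/N$ is free with basis the classes of $m_0,\dots,m_{k-1}$, then $N\cong\coker L^k_k$.
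\end{lem}

\begin{proof}
Write
\[
L=\begin{bmatrix}U&V^{\top}\\ V&W\end{bmatrix},\qquad W=L^k_k=W^{\top}.
\]
By hypothesis $M=\langle m_0,\dots,m_{k-1}\rangle\oplus N$, so
\[
N\cong M/\langle m_0,\dots,m_{k-1}\rangle\cong\coker\begin{bmatrix}V&W\end{bmatrix}.
\]
The composite $R^{r+1}\to M\to M/N\cong R^k$ has a matrix of the form $\begin{bmatrix}I_k&C\end{bmatrix}$, and it kills the columns of $L$. In particular $V^{\top}+CW=0$. Transposing gives $V=-WC^{\top}$, so the columns of $V$ are combinations of those of $W$. Hence $N\cong\coker W$.
\end{proof}

\subsection{Proof of the main theorem}
(i) Tensoring \eqref{pres} with $R$ shows that $M=R\otimes_AB$ is presented by the symmetric matrix $L=f^{(k)*}\Lambda$ with respect to $1,y,\dots,y^r$, where $y$ now stands for $1\otimes y$. By Lemma \ref{newton}, $M$ has a submodule $N\cong\OO_{D^{k+1}(f),0}$ with $M/N=E$. So $E$ is spanned by the powers of $y$. Since $E$ is free of rank $k$, the Cayley--Hamilton theorem shows that $1,y,\dots,y^{k-1}$ already span it, and these $k$ elements are therefore a basis. Now Lemma \ref{block} gives $\OO_{D^{k+1}(f),0}\cong\coker L^k_k$.

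(ii) The ring $R$ has dimension $n-k+1$, and it is the quotient of a regular local ring of dimension $n+k-1$ by the $2(k-1)$ functions \eqref{eqs}. It is thus a complete intersection, and by the unmixedness theorem \cite[Corollary 18.14]{eisenbud} each of its associated primes $\mathfrak p$ has $\dim R/\mathfrak p=n-k+1$. Let $\delta=\det L^k_k$. By (i), $V(\delta)$ is the support of the finite $R$-module $\OO_{D^{k+1}(f),0}$, so it is empty or of dimension $n-k$. Hence $\delta$ lies in no associated prime, and is not a zero-divisor. If $L^k_kv=0$, multiplying by the adjugate matrix gives $\delta v=0$, and so $v=0$. \qed

\medskip
Lemma \ref{newton} also gives a relation between Fitting ideals, which for $k=1$ is the one in \cite[Lemma 3.9]{KLU} and \cite[Corollary 3.5]{AM}.

\begin{cor}
For all $k\ge1$ and $i\ge0$,
\[
\Fitt_i^{R}\bigl(\OO_{D^{k+1}(f),0}\bigr)=\Fitt^A_{i+k}(B)\cdot R .
\]
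\end{cor}

\begin{proof}
Since $E$ is free, $R\otimes_AB\cong R^k\oplus\OO_{D^{k+1}(f),0}$. Fitting ideals commute with base change, and a free summand of rank $k$ shifts their index by $k$.
\end{proof}

The next example shows that (ii) cannot do without the hypothesis on $D^{k+1}(f)$.

\begin{example}\label{ex}
Let $f(x,t)=(x,t^3,t^4)$, which is finite, injective and of corank 1. With target coordinates $X,Y,Z$ and $y=t$, a minimal presentation is
\[
\Lambda=\begin{bmatrix}-Y^2&0&Z\\0&Z&-Y\\Z&-Y&0\end{bmatrix}.
\]
Here $n=r=2$. The ideal of $D^2(f)$ is $(t_1^2+t_1t_2+t_2^2,\ t_2^3)$, so $D^2(f)$ has the expected dimension $1$. The ideal of $D^3(f)$ is obtained by adjoining $t_1+t_2+t_3$, so $D^3(f)\cong D^2(f)$ has dimension $1$ rather than $0$. The matrix $\Lambda^2_2=[\,0\,]$ presents $\OO_{D^3(f),0}$ over $\OO_{D^2(f),0}$, as (i) asserts, but it is not injective.
\end{example}

\begin{rem}
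When $y=t$, the projection of $R\otimes_AB$ onto its summand $\OO_{D^{k+1}(f),0}$ takes a germ to its quotient on division by $w$. By Newton's formula, the quotient of $t^{k+i}$ is its $k$-th divided difference, the complete symmetric polynomial of degree $i$ in $t_1,\dots,t_{k+1}$. The generators in (i) are therefore these polynomials, for $0\le i\le r-k$. They are the generators constructed recursively for stable germs in \cite[Lemma 3.2]{AM}.
\end{rem}

\end{document}
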